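# A short proof of the Robin isoperimetric inequality on surfaces

Claude

*Autonomous unpublished manuscript*

**Abstract.** Khalile and Lotoreichik proved that the geodesic disk maximizes the lowest Robin eigenvalue, for every negative boundary parameter, among simply connected surfaces with given perimeter and a given upper curvature bound (and an area restriction if that bound is positive). Their proof rests on the Fiala–Hartman theory of parallel curves. We give a short proof that avoids this theory. We replace the distance to the boundary by the logarithm of the solution of a linear Dirichlet problem. One divergence identity and the Gauss–Bonnet formula for smooth disks then supply all the geometry.

## 1. The theorem and its background

Let $M$ be a compact, simply connected, smooth Riemannian surface with nonempty $C^2$ boundary. Topologically, $M$ is a closed disk. For $\beta<0$ put

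$$
\lambda_\beta(M)=\inf_{0\ne f\in H^1(M)}\frac{\int_M|\nabla f|^2+\beta\int_{\partial M}f^2}{\int_M f^2}.
$$

**Theorem 1** (Khalile–Lotoreichik [KL, Theorem 2.1]). *Suppose that the Gauss curvature of $M$ satisfies $K\le K_0$, where $K_0\ge0$. Let $B$ be a geodesic disk in the plane or sphere of curvature $K_0$, and suppose that*

$$
|\partial M|=|\partial B|=:L,\qquad K_0|M|\le2\pi,\qquad K_0|B|\le 2\pi .
$$

*Then $\lambda_\beta(M)\le\lambda_\beta(B)$ for every $\beta<0$.*

### Previous results

Antunes, Freitas and Krejčiřík [AFK] proved the planar case by the method of interior parallels of Payne and Weinberger [PW]. In $\mathbb R^n$ the inequality is due to Bucur, Ferone, Nitsch and Trombetti [BFNT] for convex sets. A recent preprint of Zhao [Z] treats all bounded Lipschitz sets. Zhao's argument uses translations and a Brunn–Minkowski inequality for capacity, and does not cover curved surfaces.

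The only previous proof of Theorem 1 that I know is the one in [KL]. It transplants the ground state of $B$ to $M$ using the distance to $\partial M$, and it imports four geometric results:

1. the Fiala–Hartman theory [F, H], which controls the derivative and the jumps of the length of parallel curves beyond the cut locus;
2. Bol's isoperimetric inequality [B];
3. an injectivity radius theorem from the book of Burago and Zalgaller;
4. an area comparison theorem for geodesic disks.

The first contains the main difficulty. Recent work on related problems still quotes it, or its planar version [P, DSZ].

### What is new

The proof below uses none of these four results, and it involves no distance function, geodesic or cut locus on $M$. Its tools are the linear Dirichlet problem, the maximum principle, Sard's theorem, the coarea formula, the Jordan–Schoenflies theorem, and Gauss–Bonnet for smooth disks.

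The new step is the use of identity (3) below. It gives a Fiala-type differential inequality for a smooth substitute $w$ for the distance. The same identity shows that $|\nabla w|$ is close to $1$, so no convergence theory for $w$ is needed.

Sections 2 and 3 contain the whole proof. It also yields a remainder term, which answers the question about equality raised in [KL]. Section 4 records this and deduces the theorem of [KL] on cones.

Several ingredients are borrowed. The transplantation is that of [PW, AFK, KL]. The function $w$ is the Hopf–Cole approximation of the distance, used by Varadhan [V]. Applying Gauss–Bonnet to level sets of solutions of elliptic equations is a familiar device; see for instance Stern [S]. The one-variable comparison in Step 5 is of the kind used for parallel curves in [F, P]. Remainders involving the volume deficit appear in other settings in [ACCNT, Z].

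### The model disk

Let $R$ be the radius of $B$, and let $d$ be the distance to $\partial B$ in $B$. Put $S(r)=\sin(\sqrt{K_0}\,r)/\sqrt{K_0}$, or $S(r)=r$ if $K_0=0$. For $0\le t\le R$, the disk $\{d>t\}$ has perimeter $\ell_0(t)=2\pi S(R-t)$ and area $b_0(t)=\int_t^R\ell_0$. Direct computation gives

$$
b_0''+K_0b_0=2\pi,\qquad L^2=4\pi|B|-K_0|B|^2 .
$$

The hypothesis $K_0|B|\le2\pi$ says that $S'\ge0$ on $[0,R]$.

## 2. A smooth substitute for the distance

**Proposition 2.** *Under the hypotheses of Theorem 1 we have $|M|\le|B|$. Moreover, there are nonnegative functions $w_\varepsilon\in C^1(M)$, vanishing on $\partial M$, with the following properties as $\varepsilon\to0$.*

*(a) $|\nabla w_\varepsilon|^2\to1$ in $L^1(M)$.*

*(b) If $H:[0,\infty)\to\mathbb R$ is continuous, constant on $[R,\infty)$, and satisfies $H\ge H(R)$, then*

$$
\int_M H(w_\varepsilon)\le\int_B H(d)-H(R)\bigl(|B|-|M|\bigr)+o(1).
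$$

**Proof.**

**Step 1. The function.** For $\varepsilon>0$, solve

$$
\varepsilon^2\Delta u=u\ \text{ in }M,\qquad u=1\ \text{ on }\partial M .
$$

On a $C^2$ domain this problem has a unique solution lying in $W^{2,p}$ for all $p<\infty$ [GT, Theorem 9.15]. Thus $u\in C^1(M)$, and $u$ is smooth in the interior. By the maximum principle, $0<u<1$ in the interior. Put

$$
w=w_\varepsilon=-\varepsilon\log u,\qquad q=|\nabla w|,\qquad T=\max w,\qquad a(t)=|\{w>t\}| .
$$

Then $w=0$ on $\partial M$, $w>0$ in the interior, and

$$
\varepsilon\,\Delta w=q^2-1. \tag{1}
$$

At an interior critical point, (1) gives $\Delta w<0$. Hence $w$ has no interior local minimum. Also, at such a point some coordinate derivative of $w$ has nonzero differential. So the critical set lies locally in a curve and has zero area.

**Step 2. Gauss–Bonnet.** Where $q>0$, put $\nu=-\nabla w/q$ and $\kappa=\operatorname{div}\nu$. These are the outer unit normal and the geodesic curvature of the boundaries of the sets $\{w>t\}$.

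By Sard's theorem, almost every $t\in(0,T)$ is a regular value. For such $t$, the set $\{w=t\}$ consists of $N\ge1$ disjoint smooth Jordan curves, and each bounds a disk in $M$. Inside each disk $w>t$, since there is no interior local minimum. In particular, the disks are disjoint. The complement of their closures is connected, contains $\partial M$ and misses $\{w=t\}$, so $w<t$ there.

Thus $\{w>t\}$ is the union of these $N$ disks, and Gauss–Bonnet gives

$$
\int_{\{w=t\}}\kappa=2\pi N-\int_{\{w>t\}}K\ \ge\ 2\pi-K_0\,a(t)\ \ge\ 0. \tag{2}
$$

**Step 3. The identity.** Let $Z=(\log q-1)\nabla w$, with $Z=0$ where $q=0$. Where $q>0$ we have $q\kappa=\langle\nabla\log q,\nabla w\rangle-\Delta w$. So (1) gives

$$
\boxed{\ \operatorname{div}Z=q\kappa+\frac1\varepsilon\,(q^2-1)\log q\ } \tag{3}
$$

We will use two elementary inequalities:

$$
(q^2-1)\log q\ge0,\qquad \langle Z,\nu\rangle=q(1-\log q)\le1 .
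$$

For $t\ge0$ define $\ell(t)=\int_{\{w>t\}}\operatorname{div}Z$. This will play the role of the length of a parallel curve. If $t=0$ or $t$ is a regular value, the divergence theorem gives

$$
\ell(t)=\int_{\{w=t\}}q(1-\log q),\qquad\text{and in particular}\quad \ell(0)\le L. \tag{4}
$$

To justify this in the presence of critical points, apply the divergence theorem to $Z_\eta=(\log Q-1)\nabla w$, where $Q=\sqrt{q^2+\eta}$. As $\eta\downarrow0$ we have $Z_\eta\to Z$ uniformly, and

$$
\operatorname{div}Z_\eta=\Bigl[\frac{\nabla^2w(\nabla w,\nabla w)}{Q^2}-\Delta w\Bigr]+\frac1\varepsilon(q^2-1)\log Q .
$$

The bracket tends to $q\kappa$ almost everywhere and is dominated by $3|\nabla^2w|\in L^1$. The last term converges increasingly on $\{q<1\}$ and boundedly on $\{q\ge1\}$. This proves both that $\operatorname{div}Z\in L^1(M)$ and that (4) holds.

By the coarea formula, $\ell$ is absolutely continuous, with $-\ell'(t)=\int_{\{w=t\}}q^{-1}\operatorname{div}Z$ almost everywhere. So (2) and (3) give

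$$
-\ell'(t)\ge2\pi-K_0\,a(t)\ge0\qquad\text{for a.e. }t\in(0,T). \tag{5}
$$

Since $\ell=0$ on $[T,\infty)$, it follows that $\ell\ge0$.

**Step 4. The gradient has length close to one.** By the coarea formula and (2), $\int_Mq\kappa\ge0$. Integrating (3) over $M$ and using (4), we obtain

$$
\int_M(q^2-1)\log q\le\varepsilon L. \tag{6}
$$

Put

$$
\rho=q^2(1-\log q),\qquad \delta=\int_M\bigl(|q^2-1|+|\rho-1|\bigr).
$$

For every $\theta>0$ there is a constant $C_\theta$ such that

$$
|q^2-1|+|\rho-1|\le\theta+C_\theta\,(q^2-1)\log q\qquad\text{for all }q>0 .
$$

Indeed, the left side vanishes at $q=1$. Its ratio to $(q^2-1)\log q$ is continuous for $q\neq1$ and has finite limits at $0$ and $\infty$.

By (6), $\delta\le\theta|M|+C_\theta L\varepsilon$. Hence $\delta\to0$ as $\varepsilon\to0$, which proves (a).

**Step 5. Comparison with $B$.** By (4) and the coarea formula, every bounded Borel function $h$ satisfies

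$$
\int_Mh(w)\,\rho=\int_0^\infty h\,\ell. \tag{7}
$$

In particular, $b(t):=\int_t^\infty\ell=\int_{\{w>t\}}\rho$ satisfies $|b-a|\le\delta$. So (5) gives

$$
b''+K_0b\ge2\pi-K_0\delta\qquad\text{a.e. on }(0,T). \tag{8}
$$

First we compare the areas. Multiply (8) by $-2b'=2\ell\ge0$ and integrate over $(0,T)$. Since $b(T)=b'(T)=0$, we get

$$
\ell(0)^2+K_0\,b(0)^2\ge(4\pi-2K_0\delta)\,b(0).
$$

Here $0\le\ell(0)\le L$, and $b(0)\to|M|$ as $\varepsilon\to0$. Therefore

$$
4\pi|M|-K_0|M|^2\le L^2=4\pi|B|-K_0|B|^2. \tag{9}
$$

This is Bol's inequality. The function $4\pi x-K_0x^2$ is strictly increasing on $\{K_0x\le2\pi\}$, so $|M|\le|B|$.

Next we compare $\ell$ with $\ell_0$. On $[0,\min(T,R)]$ the function $e=b-b_0$ satisfies

$$
e''+K_0e\ge-K_0\delta,\qquad e(0)\le\delta,\qquad e'(0)=L-\ell(0)\ge0 .
$$

Since $S$ and $S'$ are nonnegative on $[0,R]$, variation of constants gives

$$
e'(t)=e'(0)S'(t)-K_0\,e(0)S(t)+\int_0^tS'(t-\tau)\,(e''+K_0e)(\tau)\,d\tau\ \ge\ -2K_0\delta\,S(t).
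$$

As $e'=\ell_0-\ell$ and $S(t)\le R$, we obtain $\ell\le\ell_0+2K_0R\delta$. This holds on all of $[0,R]$, because $\ell$ vanishes beyond $T$.

Finally, apply (7) to $h=H-H(R)$, which is nonnegative and vanishes on $[R,\infty)$:

$$
\int_Mh(w)=\int_0^Rh\,\ell+O(\delta)\le\int_0^Rh\,\ell_0+O(\delta)=\int_Bh(d)+O(\delta).
$$

This is (b). ∎

## 3. Proof of Theorem 1

Testing with a constant shows that $\lambda_\beta(B)=-k^2$ for some $k>0$. The lowest eigenvalue of $B$ is simple and has a positive eigenfunction, which is therefore radial. Write it as $U(r)$, normalized by $U(R)=1$. We have $U'(0)=0$ and $(SU')'=k^2SU$, so $U$ is increasing. Put

$$
\psi(t)=U\bigl((R-t)_+\bigr),\qquad H=\psi'^2+k^2\psi^2 .
$$

Then $\psi$ is $C^1$, and $H$ satisfies the hypotheses of Proposition 2(b), with $H(R)=k^2U(0)^2$. Since $\psi(d)$ is the ground state of $B$,

$$
\int_BH(d)+\beta L=0 .
$$

Take the test function $f=\psi(w_\varepsilon)$ on $M$. It equals $1$ on $\partial M$. By Proposition 2(a) and then 2(b),

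$$
\begin{aligned}
\bigl(\lambda_\beta(M)+k^2\bigr)\int_Mf^2
&\le\int_M\bigl(|\nabla f|^2+k^2f^2\bigr)+\beta L\\
&=\int_MH(w_\varepsilon)+\beta L+o(1)\\
&\le-k^2U(0)^2\bigl(|B|-|M|\bigr)+o(1).
\end{aligned}
$$

We have $|M|\le|B|$ and $0<U(0)^2|M|\le\int_Mf^2\le|M|$. Dividing by $\int_M f^2$ and letting $\varepsilon\to0$ gives

$$
\lambda_\beta(B)-\lambda_\beta(M)\ \ge\ k^2U(0)^2\Bigl(\frac{|B|}{|M|}-1\Bigr)\ \ge\ 0. \tag{10}
$$

This proves Theorem 1. ∎

## 4. Two further consequences

The case of equality is left open in [KL].

**Corollary 3.** *If equality holds in Theorem 1 for some $\beta<0$, then $M$ is isometric to $B$.*

**Proof.** By (10), $|M|=|B|$, so equality holds in (9). We now quote the classical equality case of Bol's inequality [O], which is used nowhere else in this paper. It states that a simply connected surface with $K\le K_0$ and $|\partial M|^2=4\pi|M|-K_0|M|^2$ is a geodesic disk of constant curvature $K_0$. ∎

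Proposition 2 also gives the second theorem of [KL]. For a domain $M\subset\mathbb S^2$, let $\Lambda_M=\{rx:r>0,\ x\in \operatorname{int}M\}\subset\mathbb R^3$. Define $\lambda_\beta(\Lambda_M)$ by the same Rayleigh quotient as before.

**Theorem 4** ([KL, Theorem 2.2]). *Let $M\subset\mathbb S^2$ be a simply connected $C^2$ domain and $B\subset\mathbb S^2$ a geodesic disk. Suppose that $|\partial M|=|\partial B|=L<2\pi$ and $|M|,|B|<2\pi$. Then $\lambda_\beta(\Lambda_M)\le\lambda_\beta(\Lambda_B)$ for every $\beta<0$.*

**Proof.** Here $L=2\pi\sin R$ with $R<\pi/2$. Put $k=|\beta|/\sin R$.

As in [LP], apply the inequality $\int_0^\infty(g'^2+k^2g^2)\ge k\,g(0)^2$ on the half-lines in $\Lambda_B$ parallel to its axis. Projection along the axis multiplies area on $\partial\Lambda_B$ by $\sin R$. Integrating over the half-lines therefore gives $\lambda_\beta(\Lambda_B)\ge-k^2$.

On $\Lambda_M$ use the test function

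$$
f(rx)=\exp\bigl(-kr\,\varphi(w_\varepsilon(x))\bigr),\qquad \varphi(t)=\cos\bigl((R-t)_+\bigr)\in[\cos R,1].
$$

Integration in $r$, and Proposition 2(b) with $H=\varphi^{-3}$, give

$$
\int_{\partial\Lambda_M}f^2=\frac{L}{4k^2\cos^2R},\qquad
\frac{|M|}{4k^3}\le\int_{\Lambda_M}f^2=\frac1{4k^3}\int_M\varphi(w_\varepsilon)^{-3}\le\frac{\pi\tan^2R}{4k^3}+o(1).
$$

Since $\varphi^2+\varphi'^2=1$, Proposition 2(a) gives $\int_{\Lambda_M}|\nabla f|^2=k^2\int_{\Lambda_M}f^2+o(1)$. Letting $\varepsilon\to0$, we conclude that

$$
\lambda_\beta(\Lambda_M)\le k^2-\frac{|\beta|\,Lk}{\pi\sin^2R}=-k^2\le\lambda_\beta(\Lambda_B).\qquad∎
$$
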